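# Real-rooted symmetric decompositions from the Gauss–Lucas theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the theorem of Brändén and Solus on real-rooted symmetric decompositions. The proof uses no theory of interlacing polynomials. We replace one factor $x$ in $(x\frac{d}{dx})^d\frac1{1-x}$ by $1-wx$ and apply the Gauss–Lucas theorem. We also give a short proof of their theorem on colored derangement polynomials, which settled two conjectures of Athanasiadis.

## 1. The theorems and their known proofs

For a real polynomial $p$ of degree at most $d$, put $I_dp=x^dp(1/x)$. The *symmetric decomposition* of $p$ with respect to $d$ is the unique expression $p=a+xb$ with $I_da=a$ and $I_{d-1}b=b$. Explicitly,

$$
(1-x)\,a=p-xI_dp,\qquad (1-x)\,b=I_dp-p. \tag{1}
$$

Let $\mathbb H$ be the open upper half-plane. A real polynomial is *real-rooted* if it is identically zero or has only real zeros. For a nonzero real polynomial, this is the same as having no zero in $\mathbb H$.

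The main theorem of Brändén and Solus is the following.

**Theorem 1** ([BS, Theorem 2.13 and Lemma 2.10]). *Let $c_0,\dots,c_d\ge0$, define $h$ by*

$$
\sum_{m\ge0}\Big(\sum_{j=0}^d c_j\,m^j(m+1)^{d-j}\Big)x^m=\frac{h(x)}{(1-x)^{d+1}},
$$

*and let $h=a+xb$ be its symmetric decomposition with respect to $d$.*

*(i) The polynomials $h$ and $a$ are real-rooted.*

*(ii) If $c_0+\dots+c_j\le c_d+\dots+c_{d-j}$ for all $0\le j\le d/2$, then $b$ is real-rooted too.*

Their other principal result concerns the $r$-colored derangement polynomial

$$
d_{n,r}(x)=\sum_{\pi\in\mathfrak S_n}(r-1)^{\operatorname{fix}\pi}\,r^{\,n-\operatorname{fix}\pi}\,x^{\operatorname{exc}\pi+\operatorname{fix}\pi}.
$$

Here $\operatorname{fix}\pi$ and $\operatorname{exc}\pi$ count the $k$ with $\pi(k)=k$ and $\pi(k)>k$, respectively, and $0^0=1$. This is the usual definition after summing over colorings: a fixed point must have a nonzero color, and it then counts as an excedance.

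**Theorem 2** ([BS, Theorem 3.8 and Corollary 3.9]). *For $n,r\ge1$, the polynomial $I_nd_{n,r}$ interlaces $d_{n,r}$. Both parts of the symmetric decomposition of $d_{n,r}$ with respect to $n$ are real-rooted and have nonnegative coefficients.*

### Known proofs

The statement about $h$ in Theorem 1 is due to Brändén [B1, Theorem 4.2]. He inserts linear factors one at a time, shows that the zeros move monotonically, and applies a transitivity lemma to a chain of interlacing polynomials. Torres [T] recently extended this statement to weighted series.

The proof of Theorem 1 in [BS] starts from Brändén's theorem. It also uses the theorem that the diamond product preserves interlacing, a partial order defined by interlacing, and an induction on sums of two basis polynomials.

The simplest earlier proof that I know is by Athanasiadis and Tzanaki [AT, Theorem 4.1]. In the notation of Section 2, it uses the recurrence

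$$
h_{d,j}=x\sum_{k<j}h_{d-1,k}+\sum_{k\ge j}h_{d-1,k}
$$

and the theorem that such recurrences preserve interlacing sequences (see [B2]). It then expands $a$ and $b$ in the $h_{d-1,k}$. The coefficients for $a$ depend on $x$, so $a$ requires a further interlacing argument. Their method also covers other uniform triangulations and gives a criterion for $b$ to interlace $a$. We do not treat those extensions.

Theorem 2 is proved in [BS] using multivariate stable polynomials and the "deranged map". Gustafsson and Solus [GS] reproved the real-rootedness of the decomposition using $s$-lecture hall simplices and interlacing sequences. Brändén and Vecchi [BV] extended the deranged map to totally nonnegative matrices.

### What is new

The statements are known, and the contribution is the proofs.

- Section 2 proves Theorem 1 in full. The single identity (5) replaces Brändén's theorem, the diamond product, and the theory of interlacing sequences. The only tool is the half-plane case of the Gauss–Lucas theorem, whose one-line proof is included.
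- Section 4 proves Theorem 2 by showing that the argument of one rational function increases with a parameter. It needs no multivariate stability, deranged map, or interlacing sequences.

Section 3 proves that the coefficients are nonnegative, which is needed for the alternatingly increasing property.

Several ingredients are borrowed. The formula for $b$ in (7) is from [AT, Lemma 4.2]. Comparing $h$ and $a$ with an Eulerian polynomial is the idea of [B1] and [BS, Lemma 2.10]. Studying $f/g$ through the zeros of $f-wg$ is the classical Hermite–Biehler viewpoint, which Yang and Zhang [YZ] applied to Eulerian polynomials.

## 2. Proof of Theorem 1

Put $D=d/dx$, $\theta=xD$ and $y=1/(1-x)$. For $0\le j\le d$, define $F_{d,j}$ and the polynomial $h_{d,j}$, of degree at most $d$, by

$$
F_{d,j}=\sum_{m\ge0}m^j(m+1)^{d-j}x^m=\theta^j(\theta+1)^{d-j}y=\frac{h_{d,j}}{(1-x)^{d+1}}.
$$

Thus $h=\sum_j c_jh_{d,j}$. The theorem is trivial for $d=0$, so let $d\ge1$. We use three standard identities:

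$$
h_{d,j}-h_{d,j+1}=(1-x)\,h_{d-1,j}\qquad(j<d), \tag{2}
$$

$$
h_{d,d}=x\,h_{d,0}, \tag{3}
$$

$$
I_dh_{d,j}=h_{d,d-j}. \tag{4}
$$

The first two can be read off the series. For the third, the substitution $x\mapsto1/x$ sends $\theta$ to $-\theta$ and $y$ to $-xy$. Since $\theta(xf)=x(\theta+1)f$, we get

$$
F_{d,j}(1/x)=(-1)^{d+1}\theta^j(\theta-1)^{d-j}(xy)=(-1)^{d+1}xF_{d,d-j}(x),
$$

which is (4).

**Lemma 3.** *The polynomial $g=h_{d,d}$ has no zero in $\mathbb H$, and $\operatorname{Im}(h_{d,j}/g)<0$ on $\mathbb H$ for every $j<d$.*

*Proof.* Call a function of $x$ *good* if it has no zero in $\mathbb H$ and equals $Q(y)$ for some nonconstant complex polynomial $Q$. For example, $y$ is good. We claim:

> If $f$ is good and $\ell=\alpha+\beta x$ has no zero in $\mathbb H$, then $\ell\,Df$ is good.

Write $f=Q(y)$. The map $x\mapsto y$ is a bijection of $\mathbb H$, so $Q$ has no zero in $\mathbb H$. Neither has $Q'$ (Gauss–Lucas): for $u\in\mathbb H$, the sum $Q'(u)/Q(u)=\sum_\zeta 1/(u-\zeta)$ over the zeros of $Q$ has negative imaginary part. Hence

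$$
\ell\,Df=(\ell y)\,y\,Q'(y)
$$

has no zero in $\mathbb H$. It is a polynomial in $y$ because $xy=y-1$, and it is nonconstant because it is nonzero and divisible by $y$. This proves the claim.

By the claim, $F_{d,d}=(xD)^dy$ is good, so $g$ has no zero in $\mathbb H$. Now replace one factor $x$ in this product by $1-wx$. Since $D(xD)^{d-j-1}y=\sum_{m\ge0}(m+1)^{d-j}x^m$, we obtain

$$
\boxed{\;F_{d,j}-wF_{d,d}=(xD)^j\,\big((1-wx)D\big)\,(xD)^{d-j-1}\,y.\;} \tag{5}
$$

If $\operatorname{Im}w\ge0$, then $1-wx$ has no zero in $\mathbb H$, so the function (5) is good. Therefore, on $\mathbb H$, the ratio $h_{d,j}/g=F_{d,j}/F_{d,d}$ takes no value $w$ with $\operatorname{Im}w\ge0$. ∎

*Proof of Theorem 1(i).* Put $\varphi=h/g$. By (3) and (4) we have $x^{d+1}g(1/x)=g(x)$, so (1) becomes

$$
(1-x)\,a(x)=g(x)\big(\varphi(x)-\varphi(1/x)\big). \tag{6}
$$

If $c_0=\dots=c_{d-1}=0$, then $h=c_dg$ and $a=0$, and we are done.

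Otherwise let $z\in\mathbb H$. Lemma 3 gives $\operatorname{Im}\varphi(z)<0$, so $h(z)\ne0$. The point $1/z$ lies in the lower half-plane, so $\operatorname{Im}\varphi(1/z)>0$ by conjugation. Thus $\varphi(z)\ne\varphi(1/z)$, and $a(z)\neq0$ by (6). ∎

*Proof of Theorem 1(ii).* Put $t_j=\sum_{k=0}^j(c_{d-k}-c_k)$. Then $t_{-1}=t_d=0$ and $t_j=t_{d-1-j}$, so the hypothesis gives $t_j\ge0$ for all $j$. By (1), (4), summation by parts and (2),

$$
(1-x)\,b=\sum_{j=0}^d(t_j-t_{j-1})\,h_{d,j}
=\sum_{j=0}^{d-1}t_j\,(h_{d,j}-h_{d,j+1})
=(1-x)\sum_{j=0}^{d-1}t_j\,h_{d-1,j}. \tag{7}
$$

So $b$ is the polynomial "$h$" of the nonnegative sequence $t_0,\dots,t_{d-1}$. It is real-rooted by part (i). ∎

This completes the proof of Theorem 1.

## 3. Signs of the coefficients

**Lemma 4.** *Let $f,g$ be real polynomials, where $g\neq0$ is real-rooted with nonnegative coefficients. If $\psi=(1-x)f/g$ has negative imaginary part on $\mathbb H$, then $f$ is real-rooted with nonnegative coefficients.*

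*Proof.* The polynomial $f$ has no zero in $\mathbb H$, so it is real-rooted.

Near any $x_0>0$, write $\psi(x)=\psi(x_0)+\gamma(x-x_0)^k+\cdots$ with $k\ge1$ and $\gamma\ne0$ real. Approaching $x_0$ at angle $\tau$ gives $\gamma\sin k\tau\le0$ for all $0<\tau<\pi$. This forces $k=1$ and $\gamma<0$, so $\psi'<0$ on $(0,\infty)$.

Since $\psi(1)=0$, the function $f/g=\psi/(1-x)$ is positive on $(0,\infty)$. Hence $f$ is a positive multiple of a product of factors $x+\rho$ with $\rho\ge0$. ∎

**Corollary 5.** *Under the hypothesis of Theorem 1(ii), $a$ and $b$ have nonnegative coefficients. Hence they are unimodal, that is, $h$ is alternatingly increasing.*

*Proof.* We may assume $d\ge1$. For $0\le k\le n$,

$$
D\,\frac{x^k}{(1-x)^n}=\frac{kx^{k-1}+(n-k)x^k}{(1-x)^{n+1}}.
$$

By (5) with $w=0$, and by (3), every $h_{d,j}$ therefore has nonnegative coefficients. So does $b$, by (7). The proof of Theorem 1(i) shows that either $a=0$ or Lemma 4 applies to (6). Unimodality follows from Newton's inequalities. ∎

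## 4. Proof of Theorem 2

We use the Hermite–Biehler theorem [RS, Theorem 6.3.4] only to translate the word "interlaces": for real polynomials $p$ and $q$, not both zero, $p$ interlaces $q$ if and only if $q+ip$ has no zero in $\mathbb H$.

Put

$$
P_n(s,x)=\sum_{\pi\in\mathfrak S_n}s^{\operatorname{fix}\pi}x^{\operatorname{exc}\pi}.
$$

Since $n-\operatorname{exc}\pi-\operatorname{fix}\pi=\operatorname{exc}\pi^{-1}$, we have

$$
I_nd_{n,r}=r^nP_n(1-1/r,\,x). \tag{8}
$$

Deleting a fixed point shows that $\partial_sP_n=nP_{n-1}$.

Next insert $n+1$ into the cycle form of $\pi\in\mathfrak S_n$. Making it a fixed point multiplies the weight by $s$. Placing it directly after $k$ multiplies the weight by $1$, $x$ or $x/s$, according as $\pi(k)>k$, $\pi(k)<k$ or $\pi(k)=k$. Summing gives

$$
P_{n+1}=(s+nx)P_n+x(1-x)\,\partial_xP_n+n(1-s)\,xP_{n-1}. \tag{9}
$$

Up to reversal, this is the equal-weight case of the recurrence in [BS, Lemma 3.5]. The real-rootedness in the next lemma is also known ([CM], [BS]), but we prove it directly. Let $\Omega=\mathbb C\setminus(-\infty,0]$.

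**Lemma 6.** *Let $n\ge2$ and $0\le s\le1$. Then $P_n(s,\cdot)$ has no zero in $\Omega$. If $s>0$, then $\operatorname{Im}(P_n/P_{n-1})>0$ on $\mathbb H$.*

*Proof.* For $z\in\Omega$, let $K_z$ be the convex cone $\{\alpha+\beta z:\alpha,\beta\ge0\}$. Then $z+K_z\subseteq K_z\setminus\{0\}$. Also, if $w=\alpha+\beta z$ is a nonzero element of $K_z$, then

$$
z/w=(\alpha z+\beta|z|^2)/|w|^2\in K_z.
$$

Fix $s$. We prove by induction on $n\geq 2$ that, for all $z\in\Omega$,

$$
P_n(z)\ne0\quad\text{and}\quad zP_{n-1}(z)/P_n(z)\in K_z.
$$

This holds for $n=2$, because $P_1=s$ and $P_2=s^2+x$.

Assume it for $n$. Only the permutation $23\cdots n1$ has $n-1$ excedances, so $P_n$ is monic of degree $n-1$. Thus $P_n=\prod_{k=1}^{n-1}(x+\rho_k)$ with all $\rho_k\ge0$. By (9),

$$
\frac{P_{n+1}(z)}{P_n(z)}=z+s+\sum_{k=1}^{n-1}(1+\rho_k)\frac{z}{z+\rho_k}+n(1-s)\frac{zP_{n-1}(z)}{P_n(z)}\ \in\ z+K_z.
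$$

This completes the induction. It also gives $\operatorname{Im}(P_{n+1}/P_n)>0$ on $\mathbb H$ for $n\ge2$. The remaining ratio is $P_2/P_1=s+x/s$, for which the assertion is clear. ∎

*Proof of Theorem 2.* Put $q=d_{n,r}$ and $p=I_nq$, and let $q=a+xb$ be the symmetric decomposition. If $n=1$, then $q=(r-1)x$, $p=b=r-1$ and $a=0$. If $n\ge2$ and $r=1$, then $p=q=a=P_n(0,x)$ and $b=0$, so Lemma 6 suffices.

Now let $n,r\ge2$. We vary the weight of the fixed points, in a continuous version of the idea of [BS, Theorem 3.6]. Set

$$
R(s,z)=\frac{z^nP_n(s,1/z)}{P_n(s,z)}.
$$

By (8) with $r=1$, we have $R(0,z)=1$. At $s=1$, the recurrence (9) is the relation $F_{n+1,0}=(\theta+1)F_{n,0}$ written for numerators. So $P_n(1,x)$ is the Eulerian polynomial $h_{n,0}$, and $R(1,z)=z$ by (3) and (4).

By Lemma 6, $R$ is finite and nonzero on the simply connected set $[0,1]\times\Omega$. It is positive for $z>0$. Hence it has a continuous argument $\Theta(s,z)$ that vanishes for $z>0$. In particular, $\Theta(0,z)=0$ and $\Theta(1,z)=\operatorname{Arg}z$, the principal argument.

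For $z\in\mathbb H$ and $0<s<1$, Lemma 6 and its complex conjugate give

$$
\partial_s\Theta=\operatorname{Im}\frac{\partial_sR}{R}
=n\operatorname{Im}\frac{P_{n-1}(s,1/z)}{P_n(s,1/z)}-n\operatorname{Im}\frac{P_{n-1}(s,z)}{P_n(s,z)}>0.
$$

Therefore

$$
0<\Theta(s,z)<\operatorname{Arg}z<\pi.
$$

Take $s=1-1/r$, so that $R=q/p$ by (8). We have shown that $\operatorname{Im}R>0$ and $\operatorname{Im}(R/x)<0$ on $\mathbb H$. In particular $R\ne-i$ there, so $p$ interlaces $q$. Finally, by (1), the functions

$$
\frac{(1-x)\,a}{xp}=\frac Rx-1,\qquad \frac{(1-x)\,b}{p}=1-R
$$

both have negative imaginary part on $\mathbb H$. By (8) and Lemma 6, $p$ and $xp$ are real-rooted with nonnegative coefficients. By Lemma 4, so are $a$ and $b$. ∎

## References

Numbering in [AT] and [BS] follows the arXiv versions.

[AT] C. A. Athanasiadis and E. Tzanaki, *Symmetric decompositions, triangulations and real-rootedness*, Mathematika 67 (2021); arXiv:2103.03639.

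[B1] P. Brändén, *On linear transformations preserving the Pólya frequency property*, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0403364.

[B2] P. Brändén, *Unimodality, log-concavity, real-rootedness and beyond*, in Handbook of Enumerative Combinatorics, CRC Press, 2015, 437–483.

[BS] P. Brändén and L. Solus, *Symmetric decompositions and real-rootedness*, Int. Math. Res. Not. (2021); arXiv:1808.04141.

[BV] P. Brändén and L. Vecchi, *Chow polynomials of totally nonnegative matrices and posets*, arXiv:2509.17852.

[CM] C.-O. Chow and T. Mansour, *Counting derangements, involutions and unimodal elements in the wreath product $C_r\wr\mathfrak S_n$*, Israel J. Math. 179 (2010).

[GS] N. Gustafsson and L. Solus, *Derangements, Ehrhart theory, and local $h$-polynomials*, Adv. Math. 369 (2020); arXiv:1807.05246.

[RS] Q. I. Rahman and G. Schmeisser, *Analytic Theory of Polynomials*, Oxford University Press, 2002.

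[T] E. Torres, *Weighted Euler products and real-rootedness*, arXiv:2612.06794.

[YZ] A. L. B. Yang and P. B. Zhang, *The real-rootedness of Eulerian polynomials via the Hermite–Biehler theorem*, arXiv:1501.05824.
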